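\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem*{Theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cY}{\mathcal Y}
\newcommand{\bC}{\mathbf C}
\newcommand{\bF}{\mathbf F}
\newcommand{\bG}{\mathbf G}
\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bR}{\mathbf R}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\tH}{\widetilde H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
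\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\pr}{pr}

\title{Kuznetsov Components of Supersingular Cubic Fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Kuznetsov component of a supersingular cubic fourfold in odd characteristic is the derived category of a twisted supersingular K3 surface. We deduce that two such cubics have equivalent Kuznetsov components exactly when their middle crystalline cohomology groups are isomorphic as K3 crystals. The twist can be removed if and only if the Artin invariant is at most 10, which is automatic when $p\equiv 1\pmod 3$. Along the way, we extend to odd characteristic the numerical criterion of Huybrechts \cite{Huy17} and of Bayer, Lahoz, Macr\`i, Nuer, Perry, and Stellari \cite{BLMNPS} for a cubic fourfold to have an associated twisted K3 surface.
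\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The derived category of a smooth cubic fourfold $Y$ contains a subcategory $\cA_Y$, its Kuznetsov component, which behaves like the derived category of a K3 surface \cite{Kuz10}. Two basic questions are when $\cA_Y$ comes from a K3 surface, possibly twisted by a Brauer class, and when two cubics have equivalent Kuznetsov components. Over the complex numbers these are questions of Hodge theory. The first was answered generically by Addington and Thomas \cite{AT14} and Huybrechts \cite{Huy17}, and completely by Bayer, Lahoz, Macr\`i, Nuer, Perry, and Stellari \cite{BLMNPS}. For the second, see \cite{Huy17} and the recent work of Guo and Zhang \cite{GZ26}.

In positive characteristic, more is known about the cohomology of $Y$ than about $\cA_Y$. The Tate conjecture holds by work of Charles \cite{Cha13} and Madapusi Pera \cite{MP15}, and Yang \cite{Yan23} has proved a crystalline Torelli theorem for isomorphisms of supersingular cubic fourfolds. A cubic is supersingular when all of its cohomology is algebraic. Such a cubic does not lift to characteristic 0 together with all of its cycles. Even when a lift has an associated K3 surface, there is no formal reason for the surface or the equivalence to survive reduction modulo $p$.

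We answer both questions for supersingular cubic fourfolds in odd characteristic. After a Tate twist and a change of sign, $H^4(Y/W)$ is a supersingular K3 crystal in the sense of Ogus \cite{Ogu79}. We denote it by $H(Y)$, and its Artin invariant by $\sigma_0(Y)$.

\begin{Theorem*}
Let $Y$ and $Y'$ be supersingular cubic fourfolds over an algebraically closed field of characteristic $p>2$.
\begin{enumerate}
\item There is a twisted supersingular K3 surface $(X,\alpha)$ with $\cA_Y\cong D(X,\alpha)$.
\item There is a Fourier-Mukai equivalence $\cA_Y\cong\cA_{Y'}$ if and only if the K3 crystals $H(Y)$ and $H(Y')$ are isomorphic.
\item There is a K3 surface $X$ with $\cA_Y\cong D(X)$ if and only if $\sigma_0(Y)\leq 10$. In this case $X$ is unique. The inequality always holds if $p\equiv 1\pmod 3$.
\end{enumerate}
\end{Theorem*}

Parts (1) and (2) are Theorem \ref{thm:main}. Part (3) is proved in Section \ref{sec:applications}, where we also count the twisted K3 surfaces associated to $Y$. We obtain (1) from a statement about arbitrary cubic fourfolds in odd characteristic (Theorem \ref{thm:criterion}): $\cA_Y$ is the derived category of a twisted K3 surface if and only if its numerical Grothendieck group contains a nonzero isotropic class. We then compare $H(Y)$ with the twisted K3 crystal of Bragg and Lieblich \cite{BL18}, and apply Bragg's derived Torelli theorem \cite{Bra21} to obtain (2) and (3).

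As in the work of Mukai and in \cite{BLMNPS}, the K3 surface is a moduli space of stable objects. Stability conditions on $\cA_Y$ exist in odd characteristic by a theorem of Bayer, Lahoz, Macr\`i, and Stellari \cite{BLMS}. The introduction of that paper indicates that their construction also works in families in this generality, but the part of \cite{BLMNPS} devoted to cubic fourfolds is written over $\bC$. We therefore use only the existence of a stability condition on the single category $\cA_Y$, and prove directly that the moduli space we need is nonempty, smooth, and projective. The ingredients are a lifting argument modeled on Deligne's \cite{Del81}, a version of the semistable reduction of Langton \cite{Lan75} and Abramovich and Polishchuk \cite{AP06}, and the analysis of Harder-Narasimhan filtrations by means of Mukai's lemma, as in \cite{HMS08,BB17}. The lifting argument and the results on stability in families occupy the two appendices. We do not treat characteristic 2.

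\subsection{Notation}
The ground field $k$ is algebraically closed of characteristic $p>2$. We write $W$ for its ring of Witt vectors and $K=W[1/p]$, and we fix a prime $\ell\neq p$. Cubic fourfolds are smooth, and $h$ is the hyperplane class. A twisted K3 surface is a K3 surface $X$ with a class $\alpha\in\Br(X)$, and $D(X,\alpha)$ is its bounded derived category of twisted coherent sheaves. All equivalences are of Fourier-Mukai type. We put $\ext^i=\dim\Ext^i$ and $\fib(f)=\operatorname{cone}(f)[-1]$.

\section{Supersingular cubic fourfolds}

\subsection{The Kuznetsov component}\label{sec:kuz}
Let $Y$ be a cubic fourfold. Its Kuznetsov component is defined by the semiorthogonal decomposition
\[
D(Y)=\langle\cA_Y,\cO_Y,\cO_Y(1),\cO_Y(2)\rangle .
\]
The same definition applies to a smooth family of cubics. We write $N(\cA_Y)$ for the numerical Grothendieck group, with the pairing $(u,v)=-\chi(u,v)$. We will use three standard facts.

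First, the Serre functor of $\cA_Y$ is $[2]$, by an isomorphism of Fourier-Mukai kernels (\cite{Kuz19}; see \cite[\S2]{MS19} and \cite[\S1]{BLMS} for positive characteristic). The Serre pairing on $\Ext^1(E,E)$ is skew-symmetric, so $\ext^1(E,E)$ is even.

Second, $\HH^i(\cA_Y)\cong\HH_{2-i}(\cA_Y)$ is a summand of $\HH_{2-i}(Y)$. The Hodge numbers of $Y$ are the same as in characteristic 0, so the Hochschild-Kostant-Rosenberg spectral sequence gives
\begin{equation}\label{eq:HH}
\HH^0(\cA_Y)=k,\qquad \HH^1(\cA_Y)=0 .
\end{equation}
In particular, $\cA_Y$ is indecomposable.

Third, the projections to $\cA_Y$ of $\cO_l(1)$ and $\cO_l(2)$, for a line $l\subset Y$, span a copy of the positive definite root lattice $A_2$ in $N(\cA_Y)$. The classes whose Chern character is a polynomial in $h$ are exactly those in $A_2\otimes\bQ$. This is a Riemann-Roch computation \cite[\S2]{AT14}, and does not depend on the characteristic.

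We also need the following statement about cycles, which is proved in Appendix \ref{app:lift}.

\begin{Proposition}\label{prop:lift}
\leavevmode
\begin{enumerate}
\item On the geometric generic cubic fourfold of characteristic $p$, the $\ell$-adic class of every algebraic cycle is a polynomial in $h$.
\item Let $Y$ be a cubic fourfold over $k$ and $u\in K_0(Y)_{\bQ}$. There exist a discrete valuation ring $R$, finite and flat over $W$, a cubic fourfold $\cY$ over $R$ with special fiber $Y$, and a rational $K$-theory class on the geometric generic fiber whose $\ell$-adic Chern character specializes to $\ch(u)$.
\end{enumerate}
\end{Proposition}

Let $\rho(Y)\leq 23$ be the rank of $\CH^2(Y)$ modulo numerical equivalence, so that $N(\cA_Y)$ has rank $\rho(Y)+1$. We call $Y$ \emph{supersingular} if $\rho(Y)=23$.\footnote{By the Tate conjecture \cite{Cha13,MP15}, it is equivalent to ask that all slopes of $H^4(Y/W)$ be equal to 2. We will not use this.}

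\subsection{K3 crystals}\label{sec:crystals}
We recall some results of \cite[\S3]{Ogu79}. A \emph{K3 crystal} is a free $W$-module $H$ of finite rank, with a perfect symmetric pairing and a Frobenius-linear map $\Phi$, such that $p^2H\subset\Phi(H)$, the map $\Phi\otimes k$ has rank 1, and $(\Phi x,\Phi y)=p^2\Fr(x,y)$. Its \emph{Tate module} is the $\bZ_p$-lattice $T=\{x\in H\mid\Phi x=px\}$. The crystal is \emph{supersingular} if $T$ has the same rank as $H$.

In that case $T\otimes W\subset H\subset T^\vee\otimes W$. The quotient $V=T^\vee/T$ is an $\bF_p$-vector space of dimension $2\sigma_0$ with a nondegenerate, non-split quadratic form, and $\sigma_0$ is the \emph{Artin invariant}. The image $C\subset V\otimes k$ of $H$ is the \emph{characteristic subspace}. It is totally isotropic. If $\varphi=\mathrm{id}\otimes\Fr$, there is a vector $e$ such that
\begin{equation}\label{eq:basis}
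C=\langle e,\varphi e,\dots,\varphi^{\sigma_0-1}e\rangle,\qquad V\otimes k=\langle e,\varphi e,\dots,\varphi^{2\sigma_0-1}e\rangle .
\end{equation}

For $c\in\bZ_p^\times$, let $H\oplus\langle c\rangle$ be the crystal obtained by adjoining an orthogonal vector $b$ with $b^2=c$ and $\Phi b=pb$. This operation does not change the pair $(C,V)$.

\begin{Lemma}\label{lem:cancel}
If $H\oplus\langle c\rangle\cong H'\oplus\langle c\rangle$, then $H\cong H'$.
\end{Lemma}
\begin{proof}
Identify the two sums, and let $b,b'$ be the two adjoined vectors. Since $(b+b')^2+(b-b')^2=4c$, one of the Tate classes $b\pm b'$ has unit square. The reflection in this class is an automorphism of the crystal taking $b$ to $\mp b'$, and hence $b^\perp$ to $b'^\perp$.
\end{proof}

\begin{Definition}
For a cubic fourfold $Y$, let $H(Y)$ be the module $H^4(Y/W)$ with the operator $\Phi=p^{-1}\Fr$ and the pairing $(x,y)=-\int_Yxy$. Let $H_0(Y)$ be the orthogonal complement of $h^2$.
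\end{Definition}

The Hodge numbers in degree 4 are $0,1,21,1,0$, so $H(Y)$ is a K3 crystal of rank 23 by Mazur's theorem \cite{Maz73}. If $Y$ is supersingular, then so is $H(Y)$, and we write $\sigma_0(Y)$ for its Artin invariant.

\subsection{Twisted supersingular K3 surfaces}
Let $X$ be a supersingular K3 surface, that is, one of Picard number 22. Every $\alpha\in\Br(X)$ is killed by $p$ \cite{Art74}. A \emph{B-field} for $\alpha$ is a class $B\in p^{-1}H^2(X/W)$ such that $pB$ reduces modulo $p$ to $d\log$ of a lift of $\alpha$ to $H^2(X,\mu_p)$. Following \cite{BL18,Bra21}, put
\[
\tH(X/W,B)=e^BH^*(X/W)\subset H^*(X/W)\otimes K,
\]
with the Mukai pairing and with $\Phi=p^{1-i}\Fr$ on $H^{2i}$. This is a supersingular K3 crystal of rank 24, whose Artin invariant $\sigma_0(X,\alpha)$ is at most 11. The choice of $B$ determines a twisted Chern character $\ch^B$, and the Mukai vectors $\ch^B(E)\sqrt{\td_X}$ of objects of $D(X,\alpha)$ lie in the Tate module. We write $w_X=(0,0,1)$ for the class of a point. If $\alpha\neq0$, then $w_X/p$ defines a nonzero isotropic vector $f_X\in V$.

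\begin{Theorem}[{Bragg \cite[\S\S3.4, 3.5, 4.2--4.4]{Bra21}}]\label{thm:bragg}
Let $(X,\alpha)$ be a twisted supersingular K3 surface, with associated pair $(C,V)$ and Artin invariant $\sigma_0$. Call a twisted K3 surface $(X',\alpha')$ a partner if $D(X',\alpha')\cong D(X,\alpha)$. Every partner is supersingular.
\begin{enumerate}
\item The cohomological transform of such an equivalence is an isomorphism of the twisted K3 crystals. Conversely, twisted supersingular K3 surfaces with isomorphic crystals are partners.
\item There is an untwisted partner if and only if $\sigma_0\leq10$, and it is unique up to isomorphism.
\item Sending $(X',\alpha')$ to the image of $f_{X'}$ gives a bijection between the isomorphism classes of partners with $\alpha'\neq0$ and the orbits of $\Aut(C,V)$ on the nonzero isotropic vectors of $V$. The order of $\Aut(C,V)$ divides $p^{\sigma_0}+1$, and the number of orbits is
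\[
\frac{(p^{\sigma_0}+1)(p^{\sigma_0-1}-1)}{\#\Aut(C,V)} .
\]
\end{enumerate}
\end{Theorem}

The uniqueness in (2) is originally due to Lieblich and Olsson \cite{LO15}.

\section{Kuznetsov components and twisted K3 surfaces}

Our first goal is the following criterion, in which $Y$ need not be supersingular. Over $\bC$ it is \cite[Proposition 33.1]{BLMNPS}, which completes \cite{Huy17}. We will use the complex case in the proof.

\begin{Theorem}\label{thm:criterion}
Let $Y$ be a cubic fourfold over $k$. There is a twisted K3 surface $(X,\alpha)$ with $\cA_Y\cong D(X,\alpha)$ if and only if $N(\cA_Y)$ contains a nonzero isotropic class.
\end{Theorem}

The class of a point shows that the condition is necessary. For the converse, we note that the existence of such an equivalence descends along any extension of algebraically closed fields. Indeed, the surface, an Azumaya algebra representing $\alpha$, and the kernel spread out over a variety over the smaller field. That the functor is fully faithful with image $\cA_Y$ is expressed by the vanishing of finitely many perfect complexes, so it remains true at a general closed point.

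We may therefore assume, until the end of Section \ref{sec:moduli}, that $k$ is uncountable and that $N(\cA_Y)$ contains a nonzero isotropic class.

\subsection{Stability conditions}\label{sec:stab}
By \cite[Theorem 1.2]{BLMS}, with the conventions of \S2 of that paper, $\cA_Y$ has a Bridgeland stability condition satisfying the support property with respect to $N(\cA_Y)$. Let $Z$ be its central charge. Using Bridgeland's deformation theorem \cite{Bri07}, we move $Z$ off a countable union of real hypersurfaces, so that
\begin{equation}\label{eq:generic}
\text{linearly independent classes have $\bR$-linearly independent central charges.}
\end{equation}
We fix this stability condition. The stable factors of a semistable object then have classes on a single ray.

A \emph{point object} is an object $E$ with $\Ext^{<0}(E,E)=0$, $\ext^0(E,E)=1$, and $\ext^1(E,E)=2$. Its class is isotropic. An object is \emph{rigid} if $\Ext^1(E,E)=0$. A rigid object without negative self-extensions is an open point of Lieblich's moduli stack of complexes \cite{Lie06}, so it is isomorphic to all nearby fibers of any family in which it occurs.

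A stable object of class $v$ has $\ext^1=v^2+2$. It is therefore spherical if $v^2<0$, and a point object if $v^2=0$. If two stable objects of the same phase are not isomorphic, then $\Ext^i$ between them vanishes for $i\neq1$. This has two consequences.
\begin{itemize}
\item A semistable object whose class has negative square is of the form $S^{\oplus m}$ with $S$ stable and spherical, and is determined by its class and phase. We say that it is \emph{of spherical type}.
\item Non-isomorphic stable point objects of the same phase are completely orthogonal. Hence an indecomposable semistable object with isotropic class has only one stable factor up to isomorphism. If it is not stable, it has a nonzero nilpotent endomorphism. In particular, a semistable point object is stable.
\end{itemize}

The first part of the next statement is Mukai's lemma (compare \cite{HMS08,BB17}). It holds for a cubic fourfold over any field of characteristic $\neq2$.

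\begin{Lemma}\label{lem:mukai}
Let $A\to E\to B$ be an exact triangle in the Kuznetsov component with $\Hom(A,B)=0$. Then
\[
\ext^1(A,A)+\ext^1(B,B)\leq\ext^1(E,E).
\]
Moreover, a rigid object of $\cA_Y$ is determined up to isomorphism by its Harder-Narasimhan factors.
\end{Lemma}
\begin{proof}
The complex $\RHom(E,E)$ has a filtration with graded pieces
\[
\RHom(B,A),\qquad\RHom(A,A)\oplus\RHom(B,B),\qquad\RHom(A,B).
\]
In the resulting spectral sequence, $\Ext^1(A,A)\oplus\Ext^1(B,B)$ receives a differential only from $\Hom(A,B)=0$, and maps only to $\Ext^2(B,A)=\Hom(A,B)^\vee=0$. This proves the inequality.

Let $\epsilon\in\Ext^1(B,A)$ be the class of the triangle. The same spectral sequence embeds in $\Ext^1(E,E)$ the cokernel of
\[
\End(A)\oplus\End(B)\to\Ext^1(B,A),\qquad(a,b)\mapsto a\epsilon-\epsilon b .
\]
So if $E$ is rigid, then $A$ and $B$ are rigid and the orbit of $\epsilon$ under $\Aut(A)\times\Aut(B)$ is open. There is at most one open orbit. The last assertion follows by induction on the number of factors.
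\end{proof}

Now let $R$ be a complete discrete valuation ring with residue field $k$ and fraction field $L$, and let $\cY$ be a cubic fourfold over $R$ with special fiber $Y$. We allow both mixed and equal characteristic. The derived fibers of $E\in\cA_\cY$ are denoted by $E_k$ and $E_L$.

\begin{Definition}
A \emph{good model} of $E_L\in\cA_{\cY_L}$ is an object $E\in\cA_\cY$ with generic fiber $E_L$, expressed as an iterated extension of objects $G_1,\dots,G_n\in\cA_\cY$ in a way that reduces to the Harder-Narasimhan filtration of $E_k$. Thus the $G_{j,k}$ are semistable of strictly decreasing phases.
\end{Definition}

No stability condition on the generic fiber is involved in this definition.

\begin{Lemma}\label{lem:shape}
Let $E$ be a good model of a point object. Then all of the $G_{j,k}$ are of spherical type, with at most one exception. For an exceptional $j$, the object $G_{j,L}$ is a point object. Likewise, the Harder-Narasimhan factors of a point object of $\cA_Y$ are of spherical type, except for at most one, which is a stable point object.
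\end{Lemma}
\begin{proof}
By semicontinuity, $\Hom(G_{i,L},G_{j,L})=0$ for $i<j$, and $G_{j,L}$ has no negative self-extensions. Let $v_j$ be the class of $G_{j,k}$. Lemma \ref{lem:mukai} and Serre duality give
\[
\sum_j\ext^1(G_{j,L},G_{j,L})\leq2,\qquad\ext^1(G_{j,L},G_{j,L})=v_j^2+2\ext^0(G_{j,L},G_{j,L}).
\]
So at most one $v_j^2$ is nonnegative, and then $G_{j,L}$ is a point object. The same computation over $k$ proves the last statement.
\end{proof}

We defer the proofs of the next two results to Appendix \ref{app:stab}.

\begin{Proposition}\label{prop:model}
Every object of $\cA_{\cY_L}$ has a good model.
\end{Proposition}

\begin{Proposition}\label{prop:open}
Let $U$ be a $k$-scheme of finite type, and let $E$ be a perfect complex on $Y\times U$ with fibers in $\cA_Y$. Suppose that $E_{t_0}$ is semistable of phase $\phi$ for some $t_0\in U(k)$. Then for all $t\in U(k)$ in a neighborhood of $t_0$, if $E_t$ is a point object, it is stable of phase $\phi$.
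\end{Proposition}

\subsection{Existence of stable point objects}

\begin{Proposition}\label{prop:exist}
There is a stable point object in $\cA_Y$.
\end{Proposition}
\begin{proof}
Apply Proposition \ref{prop:lift}(2) to a nonzero isotropic class, and let $\cY/R$ be the resulting lift. The geometric generic fiber $\cY_{\overline L}$ and the lifted class descend to a cubic $Y_1$ over a countable algebraically closed subfield $L_1\subset\overline L$. Embed $L_1$ in $\bC$. The Mukai lattice of $Y_{1,\bC}$ contains a nonzero isotropic Hodge class, so its Kuznetsov component is the derived category of a twisted K3 surface by \cite[Proposition 33.1]{BLMNPS}. Descending as above, we obtain a twisted K3 surface $(X_1,\alpha_1)$ over $L_1$ and an equivalence $\Psi\colon D(X_1,\alpha_1)\to\cA_{Y_1}$.

Choose $x\in X_1(\overline L)$ lying over the generic point of $X_1$. After a finite extension of $R$, the point object $\Psi(\cO_x)$ is defined over $L$. Take a good model of it, with factors $G_j$.

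Suppose that every $G_{j,k}$ is of spherical type. Then each $G_{j,\overline L}$ is rigid without negative self-extensions. It is a fiber of a family over a variety defined over $L_1$, whose $L_1$-points are dense, so it is itself defined over $L_1$. Therefore the class of $\cO_x$ in the Grothendieck group comes from $K_0(X_1,\alpha_1)$. Tensor with the dual of a twisted vector bundle defined over $L_1$ and take $\ch_2$. We find that the generic point $x$ lies in the image of
\[
\CH_0(X_1)_{\bQ}\to\CH_0(X_{1,\overline L})_{\bQ}.
\]
This gives a rational decomposition of the diagonal, which is impossible on a surface with a nonzero 2-form in characteristic 0 \cite{Mum68,BS83}.

By Lemma \ref{lem:shape}, some $G_{j,k}$ is therefore semistable with isotropic class. Any of its stable factors is a stable point object.
\end{proof}

The class of this $G_{j,k}$ may be divisible in $N(\cA_Y)$, and we do not claim that its stable factors lift to $\cY$. We will make no further use of the lift.

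\subsection{The moduli space}\label{sec:moduli}
Let $\phi$ be the phase of a stable point object. The classes of all semistable objects of phase $\phi$ lie on one isotropic ray. Let $v$ be the smallest of them. Every semistable object of class $v$ and phase $\phi$ is then a stable point object.

Simple complexes without negative self-extensions are parametrized by a $\bG_m$-gerbe over an algebraic space which is locally of finite type, and the same is true in families \cite[Theorem 4.2.1, Corollary 4.3.3]{Lie06}. Membership in $\cA_Y$ is an open condition. By Proposition \ref{prop:open}, the stable objects of class $v$ and phase $\phi$ are the $k$-points of a nonempty open subspace $M$.

\begin{Lemma}\label{lem:smooth}
The space $M$ is separated and smooth of dimension 2, and $\omega_M^{\otimes2}$ is trivial.
\end{Lemma}
\begin{proof}
Let $E,E'$ be two families of objects of $M$ over a scheme $U$. There are no negative extensions between their fibers, so the functor $\Hom(E,E')$ is represented by the linear scheme of a coherent sheaf on $U$. The fibers of this sheaf have dimension at most 1, so it is locally of the form $\cO_U/I$. Every nonzero map between fibers is an isomorphism. Hence the pullback of the diagonal of $M$ is the closed subscheme defined by $I$.

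Next fix $E\in M(k)$, and consider the relative moduli space of simple complexes over the space of smooth cubic forms. Let $\Lambda$ be the complete local ring of the latter at $Y$. The relative tangent and obstruction spaces at $E$ are $\Ext^1(E,E)=k^2$ and $\Ext^2(E,E)=k$ \cite[Theorem 3.1.1]{Lie06}. So the complete local ring at $E$ has the form $\Lambda[[s,t]]/(g)$.

Suppose that $g$ is nonzero modulo the maximal ideal of $\Lambda$. Then this ring is flat over $\Lambda$, and $E$ deforms to the generic cubic. By Proposition \ref{prop:lift}(1), $\ch(E)$ is a polynomial in $h$, so $v\in A_2\otimes\bQ$. This is impossible for a nonzero isotropic class. Hence $\widehat\cO_{M,E}=k[[s,t]]$.

Finally, the Kodaira-Spencer map identifies $T_M$ with the relative $\Ext^1$ of the twisted universal family. This bundle is self-dual by Serre duality in $\cA_Y$, so $\omega_M^{\otimes2}\cong\cO_M$.
\end{proof}

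\begin{Lemma}\label{lem:arcs}
Every $k((t))$-point of $M$ extends to a $k[[t]]$-point.
\end{Lemma}
\begin{proof}
Put $R=k[[t]]$ and $L=k((t))$. Since $\Br(L)=0$, the given point comes from a point object $E_L$ on $Y_L$. Take a good model $E$ on $Y_R$, with factors $G_1,\dots,G_n$ whose special fibers have phases $\phi_1>\dots>\phi_n$. These data descend to a finitely generated $k$-subalgebra of $R$. Let $U$ be its spectrum, and $t_0\in U(k)$ the image of the closed point. The map $\Spec L\to U$ is dominant, so $E_t\in M(k)$ for general $t\in U(k)$.

For general $t$, each $G_{j,t}$ is semistable of phase $\phi_j$. For the factors of spherical type this holds by rigidity. The remaining factor, if there is one, is generically a point object by Lemma \ref{lem:shape}, and Proposition \ref{prop:open} applies to it. Since $E_t$ is stable of phase $\phi$, we get $n=1$ and $\phi_1=\phi$. Thus $E_k$ is semistable of class $v$ and phase $\phi$, and $E$ defines an $R$-point of $M$.
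\end{proof}

We have not shown that the objects of $M$ form a bounded family. For a single component, this follows from the triviality of $\omega_M^{\otimes2}$.

\begin{Proposition}\label{prop:projective}
Every connected component $X$ of $M$ is a smooth projective surface.
\end{Proposition}
\begin{proof}
A smooth separated algebraic space of finite type and dimension 2 is quasi-projective, as one sees by compactifying, resolving, and applying \cite[V.4]{Knu71}. So $X$ is an integral separated scheme. It is a countable union of quasi-compact open sets, because the ambient moduli space descends to a countable algebraically closed field, over which there are only countably many complexes.

Let $U\subset X$ be a dense affine open set, and let $\overline U$ be a smooth projective compactification. We claim that the rational map $r\colon\overline U\dashrightarrow X$ is defined at the generic point of each boundary curve $D$. Through each point of $D(k)$ choose an arc whose generic point lies in $U$. By Lemma \ref{lem:arcs}, each arc has a limit in $X$. As $k$ is uncountable, the limits of infinitely many of these arcs lie in one quasi-compact open set $U'\supset U$. Let $\Gamma$ be the closure of $U$ in $\overline U\times U'$. The image of $\Gamma$ in $\overline U$ is constructible and contains infinitely many points of $D$, so it contains the generic point of $D$. The local ring of $\Gamma$ at a preimage dominates the valuation ring $\cO_{\overline U,D}$ and has the same fraction field. The two rings are therefore equal, which proves the claim.

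Thus $r$ is defined outside a finite set $\Sigma$, and a nowhere vanishing section $\eta$ of $\omega_X^{\otimes2}$ is regular on $\overline U$. Suppose that $x\in X(k)$ is not in the image of $r$, and consider the valuation given by blowing up $x$. Since $X$ is separated, the center of this valuation on $\overline U$ is a point $z\in\Sigma$. The order of $\eta$ along the valuation is 2, so its discrepancy over $\overline U$ is at most 1. The only divisor centered at $z$ with this property is the exceptional curve of the blow up of $z$. Hence $z$ determines $x$, and there are only finitely many such $x$.

It follows that $X$ is quasi-compact, and so quasi-projective. By Lemma \ref{lem:arcs} it is projective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Let $X$ be a component of $M$. For a suitable $\alpha\in\Br(X)$, the twisted universal family $\cE$ defines a functor $\Psi\colon D(X,\alpha)\to\cA_Y$ with $\Psi(\cO_x)=\cE_x$. The objects $\cE_x$ are pairwise orthogonal. The algebra map
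\[
\Ext^*(\cO_x,\cO_x)\to\Ext^*(\cE_x,\cE_x)
\]
is bijective in degree 0, and also in degree 1, where it is the Kodaira-Spencer map. It is then bijective in degree 2, since by Serre duality the line $\Ext^2(\cE_x,\cE_x)$ is spanned by products of classes of degree 1. As $\Psi$ has both adjoints and the $\cO_x$ form a spanning class, $\Psi$ is fully faithful \cite[Theorem 2.3]{Bri99}.

The Serre functor of $\cA_Y$ is a shift, so the image of $\Psi$ is an orthogonal summand. By \eqref{eq:HH}, $\Psi$ is an equivalence. Comparing Serre functors gives $\omega_X\cong\cO_X$. The local-to-global spectral sequence embeds $H^1(X,\cO_X)$ in $\HH^1(D(X,\alpha))$, which vanishes by \eqref{eq:HH}. So $X$ is a K3 surface.
\end{proof}

From now on $k$ is again an arbitrary algebraically closed field of odd characteristic.

\begin{Corollary}\label{cor:rank}
If $\rho(Y)\geq4$, then $\cA_Y\cong D(X,\alpha)$ for a twisted K3 surface of Picard number $\rho(Y)-1$.
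\end{Corollary}
\begin{proof}
The lattice $N(\cA_Y)$ has rank at least 5 and contains $A_2$. Let $x$ be a primitive class in $\CH^2(Y)_{\bQ}$ which is not numerically trivial. It is the Chern character of an element of $N(\cA_Y)_{\bQ}$ of square $-\int x^2$. By Proposition \ref{prop:lift}(2) and the Hodge-Riemann relations, $\int x^2>0$. So the lattice is indefinite, and it is isotropic by Meyer's theorem. Apply Theorem \ref{thm:criterion} and compare the ranks of the numerical Grothendieck groups.
\end{proof}

\subsection{Action on cohomology}

\begin{Theorem}\label{thm:crystal}
Let $Y$ be a supersingular cubic fourfold, and let $(X,\alpha)$ be a twisted K3 surface with $D(X,\alpha)\cong\cA_Y$. Then $X$ is supersingular, and for any B-field $B$ for $\alpha$ there is an isomorphism of K3 crystals
\[
\tH(X/W,B)\cong H(Y)\oplus\langle-1\rangle .
\]
\end{Theorem}

The Picard number of $X$ is 22 by comparison of ranks. To prove the rest, write $\tH=\tH(X/W,B)$. Let $\Psi\colon D(X,\alpha)\to D(Y)$ be the given embedding, and let $Q$ be the kernel of its left adjoint $\Psi^L$. We restrict the cohomological transform of $\Psi^L$ to $H_0(Y)$. Since $h$ kills $H_0(Y)$, the Todd class of $Y$ does not contribute, and we obtain the map
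\[
\iota\colon H_0(Y)\to\tH\otimes K,\qquad\iota(y)=\pr_{X*}\bigl(\ch^B(Q)\cdot y\bigr)\sqrt{\td_X}.
\]
It commutes with $\Phi$, because Frobenius acts on $\ch^B_j(Q)$ as $p^j$.

The cone of the unit $\mathrm{id}\to\Psi\Psi^L$ takes values in $\langle\cO_Y,\cO_Y(1),\cO_Y(2)\rangle$. So on cohomology, $\Psi\Psi^L$ is the identity modulo polynomials in $h$. By adjunction, $\iota$ preserves the pairings, and its image is orthogonal to the copy of $A_2$ in the Tate module of $\tH$.

The main point is integrality. For $p\geq5$ the denominators in $\ch_j$ with $j\leq4$ are harmless. The following argument avoids $\ch_4$, and so covers $p=3$ as well.

\begin{Lemma}\label{lem:integral}
We have $\iota(H_0(Y))\subset\tH$.
\end{Lemma}
\begin{proof}
We first show that
\begin{equation}\label{eq:almost}
\iota(H_0(Y))\subset\tH+Kw_X .
\end{equation}
We use Brauer-Severi varieties as in \cite[Appendix A.3]{Bra21}. Let $g\colon P\to X$ be the projectivization of a twisted vector bundle of rank $r$. Its tautological line bundle is twisted, and the difference $\xi$ between its twisted first Chern class and $g^*B$ is integral. On $Y\times P$ we then have
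\[
g^*\bigl(e^{-B}\ch^B(Q)\bigr)=e^\xi\ch(Q'),
\]
where the untwisted complex $Q'$ is the tensor product of $g^*Q$ with the inverse of the tautological bundle. The map $z\mapsto g_*(\xi^{r-1}z)$ is an integral left inverse to $g^*$. It follows that
\[
e^{-B}\ch^B(Q)=\operatorname{rk}Q+c_1+\tfrac12(c_1^2-2c_2)+\tfrac16(c_1^3-3c_1c_2+3c_3)+\cdots
\]
for some integral classes $c_i\in H^{2i}(Y\times X/W)$. The class $c_1$ is the sum of a multiple of $h$ and a class from the surface $X$, so $c_1^3y=0$ for $y\in H_0(Y)$. As $p$ is odd, the components of $e^{-B}\iota(y)$ in $H^0$ and $H^2$ are integral. This is \eqref{eq:almost}.

By Theorem \ref{thm:bragg}(1), we may replace $(X,\alpha)$ by any partner, and \eqref{eq:almost} also holds with $w_X$ replaced by the image $w'\in\tH$ of the point class of any partner. If $w_X$ and $w'$ are linearly independent in $\tH/p\tH$, then
\[
(\tH+Kw_X)\cap(\tH+Kw')=\tH .
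\]
So it is enough to find such a $w'$.

If $\sigma_0(X,\alpha)\leq10$, we may assume that $\alpha=0$ and $B=0$ by Theorem \ref{thm:bragg}(2). The spherical twist in $\cO_X$ then gives $w'=(-1,0,0)$.

Suppose that $\sigma_0(X,\alpha)=11$. By Theorem \ref{thm:bragg}(3) there are more than $p-1$ partners. So there is one for which the class $f'\in V$ of $w'/p$ is not a multiple of $f=f_X$. A linear relation between $w_X$ and $w'$ modulo $p\tH$ gives an element $cf+c'f'$ of $C$, with $c,c'\in k$. Pair it with the vectors $e,\varphi e\in C$ of \eqref{eq:basis}. Writing $a=(f,e)$ and $a'=(f',e)$, we get
\[
ca+c'a'=0,\qquad ca^p+c'a'^p=0 .
\]
A vector of $V$ which is orthogonal to $e$ is orthogonal to every $\varphi^ie$, and so is zero. Hence $a$ and $a'$ are linearly independent over $\bF_p$, and $aa'^p-a^pa'\neq0$. We conclude that $c=c'=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crystal}]
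For every odd $p$, the lattice $A_2\otimes\bZ_p$ has an orthogonal basis $a,b$ with $a^2=-3$ and $b^2=-1$. If $p\geq5$, this is because unimodular $\bZ_p$-lattices are classified by rank and discriminant. If $p=3$, there is an orthogonal basis with squares $6$ and $2$, and $-2$ is a square in $\bZ_3$.

Thus $\tH=b^\perp\oplus\langle-1\rangle$. For either choice of sign, extend $\iota$ by $h^2\mapsto\pm a$ to an isometry
\[
H(Y)\otimes K\to b^\perp\otimes K .
\]
This isometry commutes with $\Phi$. By Lemma \ref{lem:integral}, both $H(Y)$ and the preimage of $b^\perp$ are self-dual lattices containing $H_0(Y)\oplus Wh^2$.

If $p\geq5$, this sublattice is already self-dual, so the two lattices agree. If $p=3$, each of its two summands has discriminant module $k$. Its self-dual overlattices then correspond to the two isotropic lines in a nondegenerate quadratic plane over $k$, and these are exchanged by $h^2\mapsto-h^2$. So one of the two signs gives an isomorphism $H(Y)\cong b^\perp$.
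\end{proof}

\subsection{The derived crystalline Torelli theorem}

\begin{Theorem}\label{thm:main}
Let $Y$ and $Y'$ be supersingular cubic fourfolds.
\begin{enumerate}
\item There is a twisted supersingular K3 surface $(X,\alpha)$ with $\cA_Y\cong D(X,\alpha)$. The twisted K3 surfaces with this property are exactly the supersingular ones with $\tH(X/W,B)\cong H(Y)\oplus\langle-1\rangle$.
\item We have $\cA_Y\cong\cA_{Y'}$ if and only if $H(Y)\cong H(Y')$ as K3 crystals. The isomorphism is not required to preserve $h^2$ or the lattice of algebraic cycles.
\end{enumerate}
\end{Theorem}
\begin{proof}
Existence in (1) is Corollary \ref{cor:rank}. The characterization follows from Theorems \ref{thm:crystal} and \ref{thm:bragg}(1).

For (2), choose $(X,\alpha)$ with $\cA_Y\cong D(X,\alpha)$. By (1), we have $\cA_{Y'}\cong D(X,\alpha)$ if and only if $H(Y')\oplus\langle-1\rangle\cong H(Y)\oplus\langle-1\rangle$. Now apply Lemma \ref{lem:cancel}.
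\end{proof}

\section{Applications to associated K3 surfaces}\label{sec:applications}

In this section $Y$ is a supersingular cubic fourfold. By Theorem \ref{thm:main}, the pair $(C,V)$ attached to $H(Y)$ is also the pair attached to any twisted K3 surface with derived category $\cA_Y$. In particular, $1\leq\sigma_0(Y)\leq11$.

\subsection{Removing the twist}

\begin{Corollary}\label{cor:untwisted}
There is a K3 surface $X$ with $\cA_Y\cong D(X)$ if and only if $\sigma_0(Y)\leq10$. The surface $X$ is unique up to isomorphism, and it is characterized among supersingular K3 surfaces by the condition
\[
H(Y)\cong H^2(X/W)\oplus\langle1\rangle .
\]
\end{Corollary}
\begin{proof}
Existence and uniqueness follow from Theorems \ref{thm:main}(1) and \ref{thm:bragg}(2). Since $p$ is odd, $\tH(X/W,0)\cong H^2(X/W)\oplus\langle1\rangle\oplus\langle-1\rangle$. The last statement then follows from Lemma \ref{lem:cancel}.
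\end{proof}

\begin{Corollary}
If $p\equiv1\pmod3$, then the Kuznetsov component of every supersingular cubic fourfold is the derived category of a unique K3 surface.
\end{Corollary}
\begin{proof}
Suppose that $\sigma_0(Y)=11$. Choose $(X,\alpha)$ as in Theorem \ref{thm:main}, and let $T$ be the Tate module of its crystal. The lattice $A_2\otimes\bZ_p$ is unimodular and $T^\vee/T$ has dimension 22, so
\[
T=(A_2\otimes\bZ_p)\oplus T_0(p)
\]
with $T_0$ unimodular of rank 22. The form on $T^\vee/T$ is non-split, so $-\det T_0$ is not a square. On the other hand, $T\otimes\bQ$ is the sum of $\operatorname{Pic}(X)\otimes\bQ_p$ and a hyperbolic plane. As $\operatorname{Pic}(X)$ has discriminant $-p^{2\sigma_0(X)}$ \cite{Art74}, the determinant of $T$ is a square. Thus $3\det T_0$ is a square, and $-3$ is not a square modulo $p$. This contradicts $p\equiv1\pmod3$.
\end{proof}

\begin{Example}
There is only one supersingular K3 surface of Artin invariant 1, namely the Kummer surface of the square of a supersingular elliptic curve \cite{Ogu79}. By Corollary \ref{cor:untwisted}, its derived category is the Kuznetsov component of every cubic fourfold with $\sigma_0(Y)=1$. For $p\equiv2\pmod3$, this applies to the Fermat cubic \cite[\S5.2]{Yan23}.
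\end{Example}

\subsection{Counting associated twisted K3 surfaces}

\begin{Corollary}
Put $\sigma_0=\sigma_0(Y)$. The number of isomorphism classes of twisted K3 surfaces $(X,\alpha)$ with $D(X,\alpha)\cong\cA_Y$ is
\[
\begin{dcases}
\frac{(p^{\sigma_0}+1)(p^{\sigma_0-1}-1)}{\#\Aut(C,V)}+1&\text{if }\sigma_0\leq10,\\
\frac{(p^{11}+1)(p^{10}-1)}{\#\Aut(C,V)}&\text{if }\sigma_0=11.
\end{dcases}
\]
\end{Corollary}
\begin{proof}
By Theorem \ref{thm:main}(1), these are the partners of one twisted supersingular K3 surface with pair $(C,V)$. Apply Bragg's count, Theorem \ref{thm:bragg}(2) and (3).
\end{proof}

\appendix

\section{Lifting cycles}\label{app:lift}

Here we prove Proposition \ref{prop:lift}. We transfer cycles to line bundles on the variety of lines, as in \cite{Cha13}, and then follow Deligne's argument for K3 surfaces \cite{Del81}.

\begin{proof}[Proof of Proposition \ref{prop:lift}(1)]
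Only $H^4$ needs attention. The primitive cohomology is the vanishing cohomology of a Lefschetz pencil of cubics, so it is an irreducible monodromy representation \cite[Corollaire 5.5]{Del74}. The primitive algebraic classes on the geometric generic fiber span a subrepresentation. If this were nonzero, the generic cubic would have $\rho=23$, and all slopes of its fourth crystalline cohomology would equal 2. But the generic cubic is ordinary \cite{Ill90} and has $h^{1,3}=1$.
\end{proof}

Let $F$ be the variety of lines on $Y$. It is smooth of dimension 4 \cite{AK77}.

\begin{Lemma}\label{lem:fano}
We have $h^0(F,\cO_F)=h^2(F,\cO_F)=1$ and $h^1(F,\cO_F)=0$.
\end{Lemma}
\begin{proof}
Let $S$ be the tautological bundle on $G=\operatorname{Gr}(2,6)$, let $g$ be the Pl\"ucker class, and put $S^{a,b}=\operatorname{Sym}^a(S^\vee)(-bg)$. The cohomology of $S^{a,b}$ is that of the line bundle $\cO(ah-bg)$ on the flag variety of points and lines. This variety is a $\bP^4$-bundle over $\bP^5$, with relative canonical class $4h-5g$. Hence $S^{a,b}$ is acyclic for $1\leq b\leq4$, and the cohomology of $S^{4,5}$ is $k$, in degree 4.

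Let $L^{a,b}$ be the bundle attached to the simple $\operatorname{GL}_2$-module with the same highest weight as $S^{a,b}$. It occurs once as a composition factor of $S^{a,b}$, and the other factors are among the $L^{a-2i,b-i}$ with $i>0$. By induction on $a$, the bundles $L^{1,2}$, $L^{3,3}$, $L^{0,3}$, and $L^{2,4}$ are acyclic, and $L^{4,5}$ has the same cohomology as $S^{4,5}$.

The terms of the Koszul resolution of $\cO_F$ are $\bigwedge^j\mathcal V$, where $\mathcal V=\operatorname{Sym}^3(S^\vee)^\vee$. Comparing characters, $\mathcal V$ has the same composition factors as $S^{3,3}$, and $\bigwedge^2\mathcal V$ has the same composition factors as $S^{4,5}\oplus S^{0,3}$. Also $\bigwedge^4\mathcal V=\omega_G$, so $\bigwedge^3\mathcal V$ is Serre dual to $\mathcal V$. Thus only the terms with $j=0,2,4$ have cohomology, and they contribute one copy of $k$ in each of the total degrees $0,2,4$.
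\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lift}(2)]
The class $\ch(u)$ is the sum of a polynomial in $h$ and a primitive algebraic class $x\in H^4(Y,\bQ_\ell(2))$. It is enough to lift $x$, and we may assume that $x\neq0$.

The universal line gives maps $\gamma\colon H^4(Y)\to H^2(F)$ and $\gamma^t\colon H^6(F)\to H^4(Y)$. For primitive $x$ they satisfy
\begin{equation}\label{eq:BD}
\gamma^t\bigl(g^2\gamma(x)\bigr)=-6x .
\end{equation}
This is due to Beauville and Donagi \cite{BD85} over $\bC$, and follows in general by smooth and proper base change. After replacing $x$ by a multiple, we have $\gamma(x)=c_1(\mathcal L)$ for a line bundle $\mathcal L$ on $F$. By \eqref{eq:BD}, the class $x$ remains algebraic in any deformation of $Y$ over which $\mathcal L$ extends.

Let $\Lambda$ be the power series ring over $W$ which parametrizes deformations of the equation of $Y$. By Lemma \ref{lem:fano} and the deformation theory of line bundles, as in \cite[1.5, 1.6]{Del81}, the locus over which $\mathcal L$ extends is defined by one element $f$ of the maximal ideal of $\Lambda$. The formal extension is algebraic by Grothendieck's existence theorem. If $p$ divided $f$, then $x$ would be algebraic on the generic cubic of characteristic $p$, contrary to part (1). So $\Lambda/(f)$ is flat over $W$. It therefore has a point with values in a finite flat extension $R$ of $W$, which we may take to be a discrete valuation ring. This point gives the required lift.
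\end{proof}

\section{Stability in families}\label{app:stab}

We keep the stability condition of Section \ref{sec:stab}. The \emph{mass} $m(E)$ of $E\in\cA_Y$ is the sum of the numbers $|Z(G)|$ over its Harder-Narasimhan factors $G$. For an exact triangle $A\to E\to B$ we have
\begin{equation}\label{eq:triangle}
m(E)\leq m(A)+m(B)
\end{equation}
by \cite[Proposition 3.3]{Ike21}. By the support property, semistable objects of bounded mass have only finitely many classes. In particular, the mass takes only finitely many values below any given bound.

\subsection{Good models}

\begin{Lemma}\label{lem:mass}
Let $B$ be semistable of phase $\psi$, and suppose that all Harder-Narasimhan factors of $A$ have phase greater than $\psi$. If $o\colon A\to B[1]$ is nonzero, then
\[
m(\fib(o))<m(A)+m(B).
\]
\end{Lemma}
\begin{proof}
Let $\theta$ be the largest phase such that $o$ is nonzero on the truncation $A_{\geq\theta}$. This restriction factors through a nonzero map $o_\theta\colon A_\theta\to B[1]$, where $A_\theta$ is the factor of phase $\theta$. The object $\fib(o)$ is an iterated extension of $A_{>\theta}$, $\fib(o_\theta)$, and $A_{<\theta}$. By \eqref{eq:triangle}, we may assume that $A$ is semistable of phase $\theta$. Then $\psi<\theta\leq\psi+1$.

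If $\theta=\psi+1$, then $o$ is a morphism in the abelian category of semistable objects of phase $\theta$. Its fiber has mass $m(A)+m(B)-2m(\operatorname{im}o)$.

If $\theta<\psi+1$, then $E=\fib(o)$ is a non-split extension of $A$ by $B$ in a heart of the stability condition. Its factors $G_j$ have phases in $[\psi,\theta]$. Hence $Z(G_j)=a_jZ(A)+b_jZ(B)$ with $a_j,b_j\geq0$ and $\sum a_j=\sum b_j=1$. The inequality $m(E)\leq m(A)+m(B)$ is therefore strict unless every $G_j$ has phase $\psi$ or $\theta$. In that case the first factor $G_1\subset E$ has phase $\theta$, and $Z(G_1)=Z(A)$. The kernel of $G_1\to A$ is zero, since otherwise it would be a semistable subobject of $B$ of phase $\theta$. So $G_1\to A$ is an isomorphism and the extension splits, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:model}]
Let $i\colon Y\to\cY$ be the inclusion and $\pi$ a uniformizer of $R$. The object $E_L$ extends to a bounded complex of coherent sheaves on the regular scheme $\cY$, which we may project to $\cA_\cY$. Among all extensions $E\in\cA_\cY$, choose one for which $m(E_k)$ is minimal. We show, by induction on the number of factors, that the Harder-Narasimhan filtration of $E_k$ lifts to any such minimal extension. There is nothing to prove if $E_k$ is zero or semistable. Otherwise, let
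\[
A\xrightarrow{s_0}E_k\to B
\]
be the triangle in which $B$ is the factor of lowest phase.

Put $E^0=E$ and $E^1=\fib(E\to i_*B)$. This is another extension of $E_L$ in $\cA_\cY$. There is a triangle $B[1]\to i^*i_*B\to B$. The octahedral axiom for $E_k\to i^*i_*B\to B$ gives a triangle
\[
B\to E^1_k\xrightarrow{q_1}A\xrightarrow{o}B[1]
\]
such that $s_0q_1$ is the reduction of $E^1\to E^0$. By minimality and Lemma \ref{lem:mass}, we have $o=0$. So $q_1$ has a section $s_1$, with cone $B$, and we may repeat the construction. We obtain a tower
\[
\cdots\to E^2\to E^1\to E^0
\]
whose transition maps reduce to $s_nq_{n+1}$, where $q_ns_n=\mathrm{id}_A$ for $n\geq1$.

Let $A_R$ be the homotopy limit of this tower in the derived category of quasi-coherent sheaves on $\cY$. Tensoring with the perfect complex $\cO_\cY/\pi$ commutes with homotopy limits. The tower $(E^n_k)_{n\geq1}$ is the sum of the constant tower $A$ and a tower with zero transition maps. Hence the composition $i^*A_R\to E^1_k\to A$ becomes an isomorphism after applying $i_*$, and so is an isomorphism.

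For each $j$, the complex $R\Gamma(\cY,A_R(j))$ is a homotopy limit of perfect complexes of $R$-modules, so it is derived $\pi$-complete. Its reduction $R\Gamma(Y,A(j))$ is perfect, so it is itself perfect. By Beilinson's resolution on $\bP^5_R$, the complex $A_R$ has bounded coherent cohomology. It lies in $\cA_\cY$ because the $E^n$ do. We have thus lifted $A\to E_k\to B$ to a triangle $A_R\to E\to B_R$ in $\cA_\cY$.

It remains to check that $A_R$ is a minimal extension of $A_L$, so that the induction applies to it. Suppose that an extension $A'$ had a special fiber of smaller mass. After multiplication by a power of $\pi$, the connecting map $B_L\to A_L[1]$ extends to a map $B_R\to A'[1]$. The fiber of this map extends $E_L$. By \eqref{eq:triangle}, its special fiber has mass less than $m(A)+m(B)=m(E_k)$, a contradiction.
\end{proof}

\subsection{Openness}

\begin{proof}[Proof of Proposition \ref{prop:open}]
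We may assume that $U$ is affine and connected, so that all fibers have the same class $v\neq0$. We may also assume that $v$ is isotropic, since otherwise no fiber is a point object.

Resolve $E$ by finite sums of line bundles $\cO(-n)$. Since $E$ is perfect, it is a direct summand of a sufficiently long finite truncation of this resolution. Projecting to $\cA_Y$, we see that each $E_t$ is a summand of an iterated extension of a fixed finite list of objects. So the masses and the phases of the $E_t$ are bounded. There are then only finitely many possibilities for the list of classes and phases of the Harder-Narasimhan factors of $E_t$.

Fix one such list, and let $\Sigma\subset U(k)$ be the set of $t$ for which $E_t$ is a point object with this list. Assume that $t_0$ lies in the closure of $\Sigma$. It suffices to prove that the list has a single entry, of phase $\phi$.

Suppose first that it has a single entry, of phase $\phi'$. Then $\phi-\phi'\in2\bZ$. Choose a semistable object $G$, of phase $\theta$, with $\chi(G,v)\neq0$. Its class is not proportional to $v$, so $\theta-\phi\notin\bZ$ by \eqref{eq:generic}. By semicontinuity, there exist $t\in\Sigma$ and $i\in\bZ$ such that both $\Ext^i(G,E_t)$ and $\Ext^i(G,E_{t_0})$ are nonzero. By Serre duality, both $\phi$ and $\phi'$ lie in the open interval $(\theta-i,\theta-i+2)$. Hence $\phi=\phi'$.

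Now suppose that there are several entries, with extreme phases $\phi^+>\phi^-$. By Lemma \ref{lem:shape}, the first or the last factor is of spherical type. The two cases are exchanged by reversing all arrows, so assume that the first factor is $S^{\oplus m}$. The object $S$ does not depend on $t\in\Sigma$, and $\Hom(S,E_t)\neq0$. By semicontinuity $\Hom(S,E_{t_0})\neq0$, and so
\begin{equation}\label{eq:upper}
\phi^+\leq\phi .
\end{equation}
We claim that also
\begin{equation}\label{eq:lower}
\phi\leq\phi^-+1 .
\end{equation}
If the last factor is of spherical type, the same argument gives $\phi\leq\phi^-$. Otherwise there are triangles $A_t\to E_t\to B_t$ for $t\in\Sigma$, in which $B_t$ is a stable point object of phase $\phi^-$. By Lemma \ref{lem:mukai}, $A_t$ is rigid. Its factors are of spherical type and do not depend on $t$, so by the same lemma $A_t$ is isomorphic to a fixed object $A$.

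Let $B$ be one of the $B_t$. Then $\Ext^1(B,A)\neq0$, because point objects are indecomposable. For $t\in\Sigma$ there are two possibilities. If $B_t\cong B$, then $\Hom(E_t,B)\neq0$. If not, then $B$ and $B_t$ are completely orthogonal, and
\[
\Hom(E_t,B[1])^\vee\cong\Ext^1(B,E_t)\cong\Ext^1(B,A)\neq0 .
\]
In either case $\Hom(E_t,B\oplus B[1])\neq0$. By semicontinuity the same holds at $t_0$, which proves \eqref{eq:lower}.

By \eqref{eq:upper} and \eqref{eq:lower}, the central charges of the factors of $E_t$ lie in a closed half-plane, and their sum $Z(v)$ lies on its boundary line. So all of them lie on that line. By \eqref{eq:generic}, the class of $S$ is proportional to $v$. This is impossible, since $S$ is spherical and $v$ is isotropic.
\end{proof}

\end{document}
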